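\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathcal L}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\DeclareMathOperator{\ldim}{ldim}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Linearly obstructed divisors with many base points]{Vanishing theorems for linearly obstructed divisors with exponentially many base points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D=dH-\sum m_iE_i$, with $m_i\le d+1$, be a divisor on the blow-up of $\PP^n$ at general points. Dumitrescu and Postinghel computed the cohomology of its strict transforms along the linear base locus when $\sum m_i$ is at most about $nd$. We prove the same formulae whenever
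$\sum_i\big(\frac{m_i+n-1}{d+n}\big)^{n/1000}\le n/1000$.
This allows a number of points exponential in $n$, uniformly in the degree. For multiplicities at least $n$, we show that the condition is optimal up to the value of the constant. The main step is the construction of a plurisubharmonic function from a matrix with the restricted isometry property.
\end{abstract}

\maketitle

\section{Introduction}

Hypersurfaces with several points of high multiplicity must contain the linear spaces spanned by those points, and these spaces make the interpolation conditions dependent. A basic problem is to decide when they are the only cause of dependence.

We work over $\CC$. Let $\LL_{n,d}(m_1,\dots,m_s)$ be the system of hypersurfaces of degree $d\ge1$ in $\PP^n$ with multiplicity at least $m_i\ge1$ at general points $p_1,\dots,p_s$. On the blow-up of these points it corresponds to the divisor
\begin{equation}\label{D}
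D=dH-\sum_{i=1}^s m_iE_i .
\end{equation}
For $I\subseteq\{1,\dots,s\}$ let $L_I$ be the span of the $p_i$ with $i\in I$, and set
\[
K_I=d-\sum_{i\in I}(d-m_i),\qquad k_I=\max(K_I,0).
\]
The \emph{linear virtual dimension} of Brambilla, Dumitrescu and Postinghel \cite{BDP} is
\[
\ldim(D)=\sum_{I}(-1)^{|I|}\binom{n+k_I-|I|}{n}.
\]
Here the empty set is included, and $\binom jn=0$ for $j<n$.

Following \cite{DP}, let $\JJ^>$ consist of the sets $I$ with $|I|\le n$ such that $K_J>0$ for all $J\subseteq I$. Blow up the corresponding cycles $L_I$ of dimension at most $r$, in increasing dimension, and put
\[
D_{(r)}=dH-\sum_{I\in\JJ^>,\ 1\le|I|\le r+1}k_IE_I,\qquad \tilde D=D_{(n-1)} .
\]
We are concerned with the following two statements.
\begin{enumerate}
\item[(a)] $h^0(D)=\ldim(D)$, and $h^q(\tilde D)=0$ for all $q\ge1$.
\item[(b)] For $0\le r\le n-1$ one has $h^q(D_{(r)})=0$ if $q\ne0,r+1$, and
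\[
h^{r+1}(D_{(r)})=\sum_{|I|\ge r+2}(-1)^{|I|-r}\binom{n+k_I-|I|}{n}.
\]
\end{enumerate}
They were proved in \cite{BDP} for effective divisors with $s\le n+2$. Dumitrescu and Postinghel extended them as follows, where $b=\sum m_i-nd$ and $s(d)$ counts the points of multiplicity $d$.

\begin{theorem}[{\cite[Theorem 1.6]{DP}}]\label{old}
Let $m_i\le d+1$ for all $i$. Then \emph{(a)} and \emph{(b)} hold if $s\le n+1$ and $b\le n$, if $s=n+2$ and $b\le1$, or if $s\ge n+3$ and $b\le\min(n-s(d),s-n-2)$.
\end{theorem}

For $s=n+3$ the value of $h^0(D)$ is known by Laface, Postinghel and Santana S\'anchez \cite{LPS}. The rational normal curve through the points then gives further obstructions; see \cite{BDPS} for other non-linear cycles. For larger $s$, the equality $h^0(D)=\ldim(D)$ is the subject of the Fr\"oberg--Iarrobino conjecture \cite{Ia,Ch}, whose exceptions are discussed in \cite{BL}. It amounts to a statement on powers of general linear forms, and linear obstructions correspond to Koszul syzygies. For general forms, recent progress in the degrees preceding the first such syzygy is made in \cite{BDL}.

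If $m_i/d$ is bounded below, the results above reach only a number of points linear in $n$. The main result of this paper reaches an exponential number.

\begin{theorem}\label{main}
Let $n\ge3$ and let $D$ be as in \eqref{D}, with $m_i\le d+1$ and $s$ arbitrary. Assume that
\begin{equation}\label{bound}
\sum_{i=1}^s\left(\frac{m_i+n-1}{d+n}\right)^{n/1000}\le\frac n{1000}.
\end{equation}
Then \emph{(a)} and \emph{(b)} hold. If moreover $m_i\le d$ for all $i$, then $D$ is effective.
\end{theorem}

For instance, let $d\ge n$ and $m_i=9d/10$, so that every cycle spanned by at most nine points lies in the base locus. Theorem \ref{old} covers about $10n/9$ points, while Theorem \ref{main} covers $\frac n{1000}(20/19)^{n/1000}$ points.

For the non-effective divisors with a point of multiplicity $d+1$, no bound on $b$ is needed. We only ask that the centres of the blow-ups meet as expected.

\begin{theorem}\label{empty}
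Let $m_1=d+1$ and $m_i\le d+1$ for all $i$. If $|I|\le n-1$ and $|I\cup J|\le n+1$ for all $I,J\in\JJ^>$, then \emph{(a)} and \emph{(b)} hold.
\end{theorem}

The next result is a converse to Theorem \ref{main}.

\begin{theorem}\label{converse}
If $D$ is effective, then $\sum_i(m_i/d)^{6(n+1)}<6(n+1)$.
\end{theorem}

When $n\le m_i\le d$, the fractions in \eqref{bound} lie between $(m_i-1)/d$ and $\sqrt{m_i/d}$. So for such multiplicities the exponential shape of \eqref{bound} is the correct one, and only the constant can be improved. The two theorems combine to give the following.

\begin{corollary}\label{ratio}
Let $k\ge1$, $n_0=12000(k+1)$, and $m_i\ge n_0$ for all $i$. If $\LL_{k,d}(m_1,\dots,m_s)$ is non-empty, then \emph{(a)} and \emph{(b)} hold for $\LL_{n,d}(m_1,\dots,m_s)$ for every $n\ge n_0$.
\end{corollary}

We do not determine the exact threshold, and the constants have not been optimised. In particular, \eqref{bound} does not contain the whole range of Theorem \ref{old}: the gain occurs for large $n$, when $(d-m_i)/(d+n)$ is large compared with $1/n$. We make no claim of optimality when $d$ is small compared with $n$.

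The proof exhibits one configuration of points for which a suitable adjoint divisor is nef. The points are the columns of a matrix with the restricted isometry property of Cand\`es and Tao \cite{CT}, in a weighted form like that of \cite{RW}. Nefness is detected by a singular metric, as in Demailly's treatment of Seshadri constants \cite{De}. The potential of this metric is the minimum of a least squares problem with a concave penalty, a type of problem familiar in statistics \cite{Zh}. The proof that it is plurisubharmonic is inspired by Kiselman's minimum principle \cite{Ki}.

The paper is organised as follows. Section \ref{blow} fixes the notation for the blow-ups. In Section \ref{regular} we reduce (a) and (b) to a nefness statement and prove Theorem \ref{empty}. Section \ref{nef} contains the construction of the metric. Theorem \ref{main} is proved in Section \ref{proof}, and Theorem \ref{converse} and Corollary \ref{ratio} in Section \ref{sharp}.

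\section{Blowing-up the linear cycles}\label{blow}

Let $V$ be a vector space of dimension $n+1$, and let $p_i=[\ell_i]$ be points of the space $\PP^n$ of lines in $V$, not necessarily general. For numbers $w_i$ we write $w_I=\sum_{i\in I}w_i$.

\begin{definition}
A family $\II$ of index sets, closed under taking subsets, is \emph{admissible} if, for all $I,J\in\II$, we have $|I|\le n-1$ and the vectors $\ell_i$, $i\in I\cup J$, are linearly independent. Its members are called \emph{faces}.
\end{definition}

Let $X=X(\II)$ be the blow-up of $\PP^n$ along the cycles $L_I$, $\emptyset\neq I\in\II$, in increasing dimension. Sums involving the exceptional divisors $E_I$ run over non-empty faces. We recall the standard description of $X$, see \cite{DCP} and \cite[Section 2]{DP}.

\subsection{The geometry of the exceptional divisors}
The variety $X$ is smooth, with
\[
K_X=-(n+1)H+\sum_I(n-|I|)E_I .
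\]
Two divisors $E_I$, $E_J$ meet only if one face contains the other. Moreover $E_I\cong\Pi_I\times X(\II_I)$. Here $\Pi_I$ is the blow-up of $L_I$ along all its coordinate subspaces. The family
\[
\II_I=\{J: J\cap I=\emptyset,\ I\cup J\in\II\}
\]
is the \emph{link} of $I$; it is admissible for the points projected from $L_I$ to $\PP^{n-|I|}$.

Write $h,e_J$ for the hyperplane and exceptional classes of the first factor, and $h',e'_J$ for those of the second. The restrictions to $E_I$ are
\begin{equation}\label{table}
\begin{aligned}
H&\mapsto h\boxtimes0, & E_J&\mapsto e_J\boxtimes0 &&(J\subsetneq I),\\
E_I&\mapsto\Big(h-\sum_{J\subsetneq I}e_J\Big)\boxtimes(-h'),\quad &
E_J&\mapsto0\boxtimes e'_{J\setminus I}&&(J\supsetneq I).
\end{aligned}
\end{equation}
On $\Pi_I$ one has $h=\sum_{J\not\ni i}e_J$ for each $i\in I$. For $|I|\ge2$, the class $h-\sum e_J$ is the pull-back of $\mathcal O(-1)$ under the Cremona morphism $\Pi_I\to\PP^{|I|-1}$, so all its cohomology groups vanish.

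\begin{lemma}\label{restrict}
Let $F=tH-\sum c_JE_J$ and let $w_i$ be real numbers.
\begin{enumerate}
\item If $c_J=t-w_J$ for all non-empty $J\subseteq I$, then $F|_{E_I}$ is trivial on the factor $\Pi_I$.
\item Let $F$ be integral, and let $\mathcal G$ be a set of faces with at least two elements, each satisfying the hypothesis of \emph{(1)}. Then $H^q(F)\cong H^q(F+\sum_{I\in\mathcal G}E_I)$ for all $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{table}, the class on $\Pi_I$ is
\[
w_Ih-\sum_{J\subsetneq I}(w_I-w_J)e_J=\sum_{i\in I}w_i\Big(h-\sum_{J\not\ni i}e_J\Big)=0 .
\]
For (2), add the divisors $E_I$ one at a time, in order of decreasing $|I|$. When $E_I$ is added, the coefficients indexed by subsets of $I$ are still unchanged. The cokernel is therefore a line bundle on $E_I$ of class $h-\sum e_J$ on the first factor. By the K\"unneth formula it has no cohomology.
\end{proof}

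The following divisor on $X(\II)$ will play the central role:
\[
M(t,w)=tH-\sum_I(t-w_I)E_I .
\]
By \eqref{table} and Lemma \ref{restrict}(1),
\begin{equation}\label{link}
M(t,w)|_{E_I}=0\boxtimes M(t-w_I,w),
\end{equation}
where the divisor on the right is formed on $X(\II_I)$.

\subsection{Global sections}
From now on $a_i=d+1-m_i$, so that $K_I=d+|I|-a_I$. We regard $d\ge0$ and the $a_i\ge0$ as the given data, and allow $a_i>d$. Set
\[
R=\Sym V,\qquad A=R/(\ell_1^{a_1},\dots,\ell_s^{a_s}).
\]
The ring $R$ acts on forms by differentiation. A form of degree $d$ has multiplicity at least $m_i$ at $p_i$ if and only if it is killed by $\ell_i^{a_i}$. Hence $H^0(D)$ is dual to $A_d$, as in \cite{EI}.

\begin{lemma}\label{sections}
Assume that $\{i\}\in\II$ whenever $a_i\le d$. Then both $dH-\sum K_IE_I$ and $dH-\sum k_IE_I$ have $h^0=\dim A_d$.
\end{lemma}

\begin{proof}
In both cases the sections are the forms of degree $d$ with multiplicity at least $k_I$ along each $L_I$, $I\in\II$. The conditions at the points imply the others. Indeed, extend $(\ell_i)_{i\in I}$ to a basis of $V$. A form killed by these $\ell_i^{a_i}$ has degree at most $a_i-1$ in the $i$-th coordinate. So each of its monomials has degree at least $K_I$ in the remaining coordinates.
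\end{proof}

\section{Vanishing theorems and powers of linear forms}\label{regular}

\subsection{Regular sequences up to a given degree}
A sequence of forms $f_1,\dots,f_s\in R$ of degrees $a_i\ge1$ is \emph{$d$-regular} if, for each $i$, multiplication by $f_i$ on $R/(f_1,\dots,f_{i-1})$ is injective in source degrees at most $d-a_i$.

This is an open condition. Indeed, where $f_1,\dots,f_{i-1}$ is $d$-regular, the graded pieces of degree at most $d$ of the quotient form vector bundles, and injectivity is open.

If $Q_i$ is the kernel of the $i$-th multiplication map, the Hilbert series satisfy
\[
H_{R/(f_1,\dots,f_s)}(u)-\frac{\prod_i(1-u^{a_i})}{(1-u)^{n+1}}=\sum_iu^{a_i}H_{Q_i}(u)\prod_{j>i}(1-u^{a_j}).
\]
The lowest terms on the right cannot cancel. So $d$-regularity means exactly that the left side vanishes modulo $u^{d+1}$. It is therefore independent of the order of the forms. It is also preserved by adding variables, and by joining two $d$-regular sequences in disjoint sets of variables.

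\begin{lemma}\label{hereditary}
If $\ell_1^{a_1},\dots,\ell_s^{a_s}$ is $d$-regular, then it remains so after replacing $a_1$ by $a_1+1$. Moreover, if $a_1\le d$, the images of $\ell_2^{a_2},\dots,\ell_s^{a_s}$ in $R/(\ell_1)$ are $(d-a_1)$-regular.
\end{lemma}

\begin{proof}
Put $\ell_1^{a_1}$ last and let $B$ be the quotient by the other forms. Then $\ell_1^{a_1}$, and hence $\ell_1$, is injective on $B_j$ for $j\le d-a_1$. So $\ell_1^{a_1+1}$ is injective on $B_j$ for $j<d-a_1$, and $H_{B/\ell_1B}=(1-u)H_B$ through degree $d-a_1$.
\end{proof}

\subsection{The cohomology of the strict transforms}
Let $\II$ be admissible and contain every $I$ with $a_I\le d$. For $r\ge-1$, let $D_{(r)}=dH-\sum k_IE_I$ on the blow-up along the faces with $|I|\le r+1$. Put
\[
\chi_r=\sum_{|I|\le r+1}(-1)^{|I|}\dim R_{d-a_I},\qquad
\chi_\infty=\sum_I(-1)^{|I|}\dim R_{d-a_I}=\ldim(D).
\]
The induction below follows the one in \cite[Section 4]{DP}, with regularity in place of the bound on $b$.

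\begin{proposition}\label{cohomology}
Assume one of the following:
\begin{enumerate}
\item[(i)] all $a_i\ge1$, and the $\ell_i^{a_i}$ are $d$-regular;
\item[(ii)] exactly one $a_i$ is zero;
\item[(iii)] at least two $a_i$ are zero, and $K_I\ge0$ for all $I\in\II$.
\end{enumerate}
Then $\chi(D_{(r)})=\chi_r$ and $h^q(D_{(r)})=0$ for $q\ne0,r+1$. For $r\ge0$ we have $h^0(D_{(r)})=\chi_\infty$. Consequently \emph{(a)} and \emph{(b)} hold.
\end{proposition}

\begin{proof}
The case $r=-1$ is trivial, so let $r\ge0$. Lemma \ref{sections} gives $h^0(D_{(r)})=\dim A_d=\chi_\infty$; in cases (ii) and (iii) all three numbers are zero.

For the other claims we use induction on $n$ and on $\sum_i\max(d+2-a_i,0)$. Choose an index, say $1$, with $a_1=0$ in case (iii), and with $1\le a_1\le d+1$ otherwise. If there is no such index, then $D_{(r)}$ is $dH$ or $dH-(d+1)E_i$, and the claims are clear.

Let $D'$ be obtained by replacing $a_1$ with $a_1+1$, keeping $\II$. It again satisfies one of (i)--(iii). This follows from Lemma \ref{hereditary} in case (i), and from the equality $K'_I=K_{I\setminus\{1\}}$ in case (iii). We have
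\[
D'_{(r)}-D_{(r)}=\sum_{1\in I,\ K_I>0}E_I .
\]
If $I$ occurs in this sum and $J\subseteq I$, then $K_J\ge0$: in cases (i) and (ii) because $K_J\ge K_I-1$, and in case (iii) by assumption. So Lemma \ref{restrict}(2) applies with $t=d$ and $w_i=a_i-1$.

If $a_1=d+1$, then $E_1$ does not occur in the sum. Thus $D_{(r)}$ and $D'_{(r)}$ have the same cohomology and the same $\chi_r$, and we conclude by induction.

If $a_1\le d$, then $D_{(r)}$ has the cohomology of $D'_{(r)}-E_1$. By \eqref{table} we have $D'_{(r)}|_{E_1}=D''_{(r-1)}$, where $D''$ is defined in $\PP^{n-1}$ by the link of $\{1\}$, the degree $d-a_1$, and the same exponents $a_j$. Indices outside the link have $a_j>d-a_1$ and can be discarded. The divisor $D''$ also satisfies one of (i)--(iii). We obtain an exact sequence
\[
\cdots\to H^{q-1}(D''_{(r-1)})\to H^q(D_{(r)})\to H^q(D'_{(r)})\to H^q(D''_{(r-1)})\to\cdots .
\]
Pascal's rule gives $\chi_r=\chi'_r-\chi''_{r-1}$, also for $r=\infty$. This proves the formula for $\chi(D_{(r)})$. Induction gives the vanishing for $q\ge2$, $q\ne r+1$. Finally, if $r\ge1$, then $h^0(D_{(r)})=h^0(D'_{(r)})-h^0(D''_{(r-1)})$. So the restriction map on sections is onto, and $h^1(D_{(r)})=0$.

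Statement (b) now follows from $(-1)^{r+1}h^{r+1}(D_{(r)})=\chi_r-\chi_\infty$. Since faces have at most $n-1$ elements, $\tilde D=D_{(n-2)}=D_{(n-1)}$. Applying the vanishing for both values of $r$ gives (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{empty}]
The family $\JJ^>$ is admissible by hypothesis. If $a_I\le d$, then $K_J>0$ for all $J\subseteq I$. As $\JJ^>$ has no face with $n$ elements, it contains every such $I$. Apply case (ii) or (iii) of Proposition \ref{cohomology}.
\end{proof}

\subsection{From nefness to regularity}

\begin{proposition}\label{KV}
Let all $a_i\ge1$. Suppose that, for every integer $0\le d'\le d$ and all integers $w_i\ge a_i$, the family $\II=\{I:w_I\le d'+n\}$ is admissible and $M(d'+n,w)$ is nef on $X(\II)$. Then the $\ell_i^{a_i}$ are $d$-regular.
\end{proposition}

\begin{proof}
Fix such $d'$ and $w$, and an index $i$ with $w_i\le d'$. Put
\[
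F=d'H-\sum_I(d'+|I|-w_I)E_I .
\]
Then $F-K_X=H+M(d'+n,w)$ is nef and big. By the Kawamata--Viehweg theorem \cite[Theorem 4.3.1]{La}, $H^1(F)=0$.

Let $F'=F+\sum_{I\ni i}E_I$; this is the same divisor with $w_i+1$ in place of $w_i$. By Lemma \ref{restrict}(2), $F'-E_i$ has the cohomology of $F$. Hence
\[
h^0(F')-h^0(F)=h^0(F'|_{E_i}).
\]
Set $B=R/(\ell_j^{w_j}:j\ne i)$. By Lemma \ref{sections}, these three numbers are the dimensions of the terms of the exact sequence
\[
(B/\ell_iB)_{d'-w_i}\xrightarrow{\ \ell_i^{w_i}\ }(B/\ell_i^{w_i+1}B)_{d'}\to(B/\ell_i^{w_i}B)_{d'}\to0 .
\]
So the first map is injective.

Now let $g\in B_{d'-w_i}$ satisfy $\ell_i^{w_i}g=0$. Then $g=\ell_ig'$ with $\ell_i^{w_i+1}g'=0$. Repeating the argument with $w_i+1$, we find $g=0$ by induction on its degree. Taking $w_j=a_j$ for $j\le i$ and $w_j>d$ for $j>i$ gives the definition of $d$-regularity.
\end{proof}

\section{Nef divisors on blown-up projective space}\label{nef}

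In this section $V$ is a Hermitian space. For $z\in\CC^s$ we write $\ell(z)=\sum z_i\ell_i$, and $\|z\|$ is the Euclidean norm.

\begin{theorem}\label{nef theorem}
Let $t\ge0$, $w_i>0$ and $\II=\{I:w_I\le t\}$. Assume that all faces have at most $n-1$ elements, and that
\begin{equation}\label{RIP}
\|z\|<\|\ell(z)\|\le2\|z\|\quad\text{for all $z\ne0$ whose support $T$ has $w_T\le8t$.}
\end{equation}
Then $\II$ is admissible and $M(t,w)$ is nef on $X(\II)$.
\end{theorem}

Admissibility is immediate from \eqref{RIP}. For the rest we may assume $t>0$, and discard the indices with $w_i>t$.

\subsection{An inequality in one variable}
For $w>0$ define on $\CC$
\[
\psi(y)=\begin{cases}|y|^2&\text{if }|y|^2\le w,\\ w+w\log(|y|^2/w)&\text{if }|y|^2\ge w,\end{cases}
\qquad
\rho(z)=\max_{y\in\CC}\big(\psi(y)-|y-z|^2\big).
\]
The function $\psi$ is Lipschitz. It is subharmonic, being convex and increasing in $\log|y|$. The function $\rho$ is radial. For $z=u\ge0$ the maximum is attained at $y=u+g(u)$, where $g(u)>0$ is defined by
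\begin{equation}\label{g}
g(u)^2+u\,g(u)=w .
\end{equation}
It follows that $\rho(0)=0$ and $\rho'(u)=2g(u)$. In particular
\begin{equation}\label{growth}
\rho(z)\ge0,\qquad \rho(z)=w\log(1+|z|^2)+O(1).
\end{equation}

Below, $\int$ denotes the mean over the unit circle. A function $f$ on the circle is written $f=f_0+f^++f^-$, where $f_0$ is its mean and $f^\pm$ are its parts of positive and negative frequency.

\begin{lemma}\label{loop}
For every bounded measurable function $z$ on the circle,
\[
\int\rho(z)\ge\rho(z_0)-\int|z^-|^2 .
\]
\end{lemma}

\begin{proof}
Choose $y_0$ with $\rho(z_0)=\psi(y_0)-|y_0-z_0|^2$, and put $y=y_0+z^+$. Then $y$ lies in the Hardy space $H^2$, so $\int\psi(y)\ge\psi(y_0)$. Also $\int|y-z|^2=|y_0-z_0|^2+\int|z^-|^2$. Now integrate the inequality $\rho(z)\ge\psi(y)-|y-z|^2$.
\end{proof}

\subsection{A plurisubharmonic function}
Let $\rho_i,g_i$ be the above functions for $w=w_i$. Let $\Omega\subset V$ be the complement of the linear spans of $(\ell_i)_{i\in I}$, for $I\in\II$. For $x\in\Omega$, $\lambda\in\CC^*$ and $z\in\CC^s$, put $v=\lambda x-\ell(z)$ and
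\[
\Phi(x;\lambda,z)=\|v\|^2+\sum_i\rho_i(z_i)-t\log|\lambda|^2,\qquad
\varphi(x)=\inf_{\lambda,z}\Phi(x;\lambda,z).
\]
The function $\Phi$ is unchanged when $(\lambda,z)$ is multiplied by a number of modulus one. Moreover
\begin{equation}\label{homogeneous}
\varphi(cx)=\varphi(x)+t\log|c|^2\qquad(c\in\CC^*).
\end{equation}

\begin{lemma}\label{minimisers}
The infimum is attained and $\varphi$ is continuous on $\Omega$. As $x$ ranges over a compact subset of $\Omega$, the minimisers stay in a compact subset of $\CC^*\times\CC^s$. For each minimiser, the set
\[
T=\{i:|\langle v,\ell_i\rangle|\ge g_i(|z_i|)\}
\]
contains the support of $z$ and satisfies $w_T\le4t$.
\end{lemma}

\begin{proof}
For the first two claims it suffices to show that $\Phi\to+\infty$ as $(\lambda,z)$ leaves all compact sets, uniformly for $x$ in a compact set. By \eqref{growth} this is clear if $\lambda$ stays bounded, so let $|\lambda|\to\infty$. Let $\epsilon>0$ be the distance from the compact set to $V\setminus\Omega$.

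If $\|v\|\ge\epsilon|\lambda|/2$, the term $\|v\|^2$ dominates. Otherwise put $I=\{i:|z_i|\ge\epsilon'|\lambda|\}$, where $\epsilon'>0$ satisfies $\epsilon'\sum\|\ell_i\|\le\epsilon/2$. Then $x$ is at distance less than $\epsilon$ from the span of $(\ell_i)_{i\in I}$. Hence $I\notin\II$, that is, $w_I>t$. By \eqref{growth}, $\Phi\ge(w_I-t)\log|\lambda|^2-O(1)$, as required.

Let $(\lambda,z)$ be a minimiser. Differentiating with respect to a non-zero $z_i$ gives $|\langle v,\ell_i\rangle|=g_i(|z_i|)$, so $T$ contains the support. Differentiating along real multiples of $(\lambda,z)$ gives
\begin{equation}\label{moment}
\|v\|^2+\sum_i|z_i|\,g_i(|z_i|)=t .
\end{equation}
Suppose that $w_T>4t$. Since all $w_i\le t$, there is $T'\subseteq T$ with $4t<w_{T'}\le5t$. The upper bound in \eqref{RIP}, applied to the adjoint map, gives $\sum_{i\in T'}|\langle v,\ell_i\rangle|^2\le4\|v\|^2$. By \eqref{g} and \eqref{moment},
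\[
w_{T'}=\sum_{i\in T'}\big(g_i(|z_i|)^2+|z_i|\,g_i(|z_i|)\big)\le4\|v\|^2+t-\|v\|^2\le4t .
\]
This is a contradiction.
\end{proof}

\begin{proposition}\label{psh}
The function $\varphi$ is plurisubharmonic on $\Omega$.
\end{proposition}

\begin{proof}
\emph{Step 1: an inequality along discs.}
Let $x(\zeta)=x_0+\zeta x_1$, $|\zeta|\le1$, be a disc in $\Omega$. Let $(\lambda,z)$ be a step function on the circle. Multiply it by a measurable function of modulus one, so that $\lambda$ becomes the boundary value of the outer function with modulus $|\lambda|$. This does not change $\Phi$.

Now $\lambda$ is bounded and holomorphic in the disc, and $\int\log|\lambda|^2=\log|\lambda_0|^2$. For $v=\lambda x-\ell(z)$ we have $v_0=\lambda_0x_0-\ell(z_0)$ and $v^-=-\ell(z^-)$. Parseval's identity and Lemma \ref{loop} give
\[
\int\Phi(x;\lambda,z)\ge\Phi(x_0;\lambda_0,z_0)+\int\|v^+\|^2+\int\big(\|\ell(z^-)\|^2-\|z^-\|^2\big).
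\]
Suppose that all values of $z$ are supported in one set of weight at most $8t$. Then the same is true of $z^-$, and \eqref{RIP} yields
\begin{equation}\label{submean}
\int\Phi(x;\lambda,z)\ge\varphi(x_0).
\end{equation}
If equality holds, then $z^-=0$ and $v$ is constant almost everywhere.

\emph{Step 2: all minimisers at a point $x_0$ have the same set $T$.}
Take two minimisers. Apply Step 1 to the constant disc, using one minimiser on each half of the circle. By Lemma \ref{minimisers}, the union of their supports has weight at most $8t$. Equality holds in \eqref{submean}.

Since $v$ is constant, the numbers $|\langle v,\ell_i\rangle|$ agree for the two minimisers. Since $z^-=0$, each $z_i$ lies in $H^2$, so it vanishes identically if it vanishes on a half circle. Thus the two supports agree as well. Now $T$ is the union of the support and of $\{i:|\langle v,\ell_i\rangle|\ge\sqrt{w_i}\}$, which proves the claim. Call this set $T(x_0)$.

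\emph{Step 3: conclusion.}
As $x\to x_0$, every limit of minimisers at $x$ is a minimiser at $x_0$. The condition defining $T$ is closed. Hence, for $x$ near $x_0$, all minimisers at $x$ are supported in $T(x_0)$.

Take a small disc centred at $x_0$ and divide its boundary into arcs. On each arc use a minimiser at one of its points. Then \eqref{submean} applies. As the arcs shrink, its left side tends to $\int\varphi(x)$, by uniform continuity. So the continuous function $\varphi$ satisfies the sub-mean value inequality on all small discs.
\end{proof}

\subsection{Intersection with curves}

\begin{proof}[Proof of Theorem \ref{nef theorem}]
We use induction on $n$. The case $\II=\{\emptyset\}$ is trivial. Let $C\subset X$ be an irreducible curve.

Suppose first that $C\subset E_I$. The link of $I$ consists of the sets $J$ disjoint from $I$ with $w_J\le t-w_I$. Give $V/\langle\ell_i:i\in I\rangle$ the quotient norm. If $T$ is disjoint from $I$ and $w_T\le8(t-w_I)$, then $w_{T\cup I}\le8t$. So the projected vectors satisfy \eqref{RIP} with $t-w_I$ in place of $t$. By \eqref{link} and induction, $M(t,w)\cdot C\ge0$.

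Suppose now that $C$ lies in no $E_I$. Near a point of its normalisation, with coordinate $\zeta$, lift the map to $\PP^n$ to a holomorphic map $x(\zeta)\in V\setminus\{0\}$. Let $\nu_I$ be the order of a local equation $\sigma_I$ of $E_I$ at $\zeta=0$, and put $\nu=\sum\nu_I$. The faces with $\nu_I>0$ form a chain. Let $I_*$ be the largest, or $I_*=\emptyset$ if there is none, and write
\[
x=\sum_{i\in I_*}x_i\ell_i+x'
\]
with $x'$ orthogonal to these $\ell_i$.

A linear form vanishing on $L_I$ vanishes along $E_I$. So $x'$ vanishes to order at least $\nu$, and $x_i$ to order at least $\sum_{I\not\ni i}\nu_I$. Evaluate $\Phi$ at $\lambda=\zeta^{-\nu}$, with $z_i=\lambda x_i$ for $i\in I_*$ and $z_i=0$ otherwise. Then $v$ is bounded, and \eqref{growth} gives
\[
\varphi(x(\zeta))\le\sum_I(t-w_I)\nu_I\log|\zeta|^2+O(1).
\]
Therefore
\[
\varphi(x(\zeta))-\sum_I(t-w_I)\log|\sigma_I|^2
\]
is bounded above near $\zeta=0$. By Proposition \ref{psh} it is subharmonic for $\zeta\ne0$, so it extends to a subharmonic function. By \eqref{homogeneous}, these functions are the local weights of a singular metric with non-negative curvature on the pull-back of $M(t,w)$ to the normalisation. Its degree $M(t,w)\cdot C$ is therefore non-negative.
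\end{proof}

\subsection{Points of small multiplicity}
Small multiplicities are treated by the classical method of disjoint balls, cf.\ \cite{MP} and \cite[Section 5.1]{La}.

\begin{lemma}\label{balls}
Let $n\ge2$, $0<\mu_i\le1/8$ and $\sum(4\mu_i)^n<1$. There are distinct points of $\PP^n$ on whose blow-up $H-\sum\mu'_iE_i$ is nef whenever $0\le\mu'_i\le\mu_i$.
\end{lemma}

\begin{proof}
For a point $p$, write $x=x'+x''$ with $x'$ on the line $p$ and $x''$ orthogonal to it. The Fubini--Study ball $B(p,\mu)=\{\|x''\|^2\le\mu\|x\|^2\}$ has radius $\arcsin\sqrt\mu$ and normalised volume $\mu^n$. Order the $\mu_i$ decreasingly, and choose each $p_j$ outside $\bigcup_{i<j}B(p_i,4\mu_i)$. The balls $B(p_i,\mu_i)$ are then disjoint.

Near each ball with $\mu_i'>0$, replace $\log\|x\|^2$ by
\[
\sup_{0<\alpha\le1-\mu'_i}\Big(\alpha\log\frac{\|x'\|^2}{\alpha}+(1-\alpha)\log\frac{\|x''\|^2}{1-\alpha}\Big).
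\]
This function is plurisubharmonic and equals $\log\|x\|^2$ outside $B(p_i,\mu_i')$. Near $p_i$ it is $\mu'_i\log\|x''\|^2+O(1)$. We obtain a metric on $H-\sum\mu'_iE_i$ with bounded plurisubharmonic weights, so this class is nef.
\end{proof}

\section{Proof of the main theorem}\label{proof}

We use the following estimate \cite[Theorem II.13]{DS}. Consider an $N\times k$ matrix, $k\le N$, with independent real Gaussian entries of mean $0$ and variance $1/N$, and let $u>0$. Its singular values all lie strictly between $1-\sqrt{k/N}-u$ and $1+\sqrt{k/N}+u$, except with probability at most $2\exp(-Nu^2/2)$.

\begin{lemma}\label{random}
Let $N\ge300$ and $t,w_i>0$, with
\[
\sum_i\exp\Big(-\frac{Nw_i}{400\,t}\Big)\le\frac N{400}.
\]
Then there are vectors $\ell_i\in\CC^N$ satisfying \eqref{RIP}. Moreover $w_I\le t$ implies $|I|\le N/200$.
\end{lemma}

\begin{proof}
Take an $N\times s$ Gaussian matrix as above. Call a set $T$ of $k$ columns \emph{bad} if the corresponding submatrix has a singular value outside $(2/3,4/3)$. This has probability at most $2\exp(k/2-N/36)$. Indeed, the bound is trivial if $k\ge N/9$. Otherwise we take $u=1/3-\sqrt{k/N}$ and use $u^2\ge1/18-k/N$.

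If $w_T\le8t$, then $1\le\exp\big(\frac N{400}(8-w_T/t)\big)$. So the probability that some such $T$ is bad is at most
\[
2\exp\Big(\frac N{50}-\frac N{36}\Big)\prod_i\Big(1+\sqrt e\,\exp\Big(-\frac{Nw_i}{400\,t}\Big)\Big)
\le2\exp\Big(-\frac N{300}\Big)<1 .
\]
Choose a matrix with no such bad set, and multiply its columns by $3/2$. Singular values of a real matrix are the same over $\CC$, so \eqref{RIP} holds.

If $w_I\le t$, the inequality $\exp(-y)\ge1-y$ gives $|I|-N/400\le N/400$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put
\[
\gamma=\frac n{1000},\qquad \mu_i=\frac{m_i+n-1}{d+n}=1-\frac{a_i}{d+n},
\]
so that $\sum\mu_i^\gamma\le\gamma$.

We first check that $\JJ^>$ is admissible. For $I\in\JJ^>$ we have $a_I<d+|I|\le d+n$, hence $\sum_{i\in I}(1-\mu_i)\le1$. Since $\mu^\gamma\ge1-\max(\gamma,1)(1-\mu)$ on $[0,1]$, we get $|I|\le\gamma+\max(\gamma,1)$. Thus $|I|\le\max(1,n/500)$, and admissibility follows.

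If some $m_i=d+1$, we conclude by Theorem \ref{empty}. So let all $a_i\ge1$. By Proposition \ref{cohomology} and the openness of $d$-regularity, it suffices to find one choice of the $\ell_i$ for which the $\ell_i^{a_i}$ are $d$-regular.

Call $i$ \emph{large} if $\mu_i>1/8$, and \emph{small} otherwise. We place the two kinds of points in independent subspaces:
\[
V=V_1\oplus V_2\oplus\CC y,\qquad \dim V_1=N,\quad\dim V_2=n_2+1 .
\]
If there is no large index, take $N=0$ and $n_2=n-1$. Otherwise $\gamma>8^{-\gamma}$, so $\gamma>1/3$ and $n>333$. In this case take $n_2=\lceil n/100\rceil$ and $N=n-1-n_2$, so that $N\ge0.96\,n\ge300$. In both cases $n_2\ge\max(2,6\gamma)$.

\emph{Large indices.} For $1/8<\mu\le1$ we have $-\log\mu\le2.4(1-\mu)$. As $N/400\ge2.4\gamma$,
\[
\sum_{i\text{ large}}\exp\Big(-\frac{Na_i}{400(d+n)}\Big)\le\sum_i\mu_i^\gamma\le\frac N{400}.
\]
Lemma \ref{random} gives vectors $\ell_i\in V_1$ satisfying \eqref{RIP} for $t=d+n$ and $w=a$. Both conclusions of that lemma persist when $t$ decreases and the weights increase. So Theorem \ref{nef theorem} verifies the hypothesis of Proposition \ref{KV} in $\PP^{N-1}$. Hence these powers are $d$-regular in $\Sym V_1$.

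\emph{Small indices.} Here $4\mu_i\le\mu_i^{1/3}$, so
\[
\sum_{i\text{ small}}(4\mu_i)^{n_2}\le\sum_{i\text{ small}}\mu_i^{2\gamma}\le\gamma\,8^{-\gamma}<1 .
\]
Choose points of $\PP^{n_2}$ as in Lemma \ref{balls}. Let $t=d'+n_2$ with $0\le d'\le d$, and let $w_i\ge a_i$. Then $w_i\ge7t/8$, so the faces of $\{I:w_I\le t\}$ have at most one element. Also $1-w_i/t\le\mu_i$, so $M(t,w)$ is nef. By Proposition \ref{KV}, these powers are $d$-regular in $\Sym V_2$.

The two sequences involve disjoint variables, so together they are $d$-regular in $R$. This proves (a) and (b). For this choice of vectors $y^d$ is non-zero in $A_d$. Hence $\ldim(D)=\dim A_d\ge1$, and $D$ is effective.
\end{proof}

\section{Sharpness of the bound}\label{sharp}

We use a standard fact. A form with multiplicity at least $m$ at $k^n$ general points of $\PP^n$ has degree at least $km$. To see this, specialise the points to a reduced complete intersection of $n$ forms of degree $k$; the ideal of the fat points is then the $m$-th power of the ideal of the points.

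Take $k=2$ and dualise. We find that, in at most $w$ variables, $2^{w-1}$ general powers of linear forms with exponents at most $a$ generate all forms of degree $2a-1$.

\begin{proof}[Proof of Theorem \ref{converse}]
Put $N=n+1$ and $\delta_i=d-m_i\ge0$. For each $j\ge1$, fewer than $2^{jn}$ points have $m_i/d>2^{-j}$. Therefore
\begin{equation}\label{low}
\sum_{m_i\le3d/4}(m_i/d)^{6N}\le2^n(3/4)^{6N}+\sum_{j\ge2}2^{jn-6(j-1)N}<1 .
\end{equation}

For each remaining index, let $w_i\in\{1,2,4,\dots\}$ be the least power of two exceeding $4N\delta_i/d$. Then $w_i\le2N$ and $w_i-1\le8N\delta_i/d$. For each $w$, divide the indices with $w_i=w$ into groups of $2^{w-1}$, leaving fewer than $2^{w-1}$ over. Say that these groups have \emph{width} $w$.

We claim that the widths add up to less than $N$. Otherwise, choose a minimal collection of groups of total width at least $N$. Its total width is at most $2N$. Partition the $N$ variables into blocks, one for each chosen group and of size at most its width. Specialise the linear forms of each group to general ones in its block.

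Let $\delta_G$ be the largest $\delta_i$ in a group $G$. Then $\sum_G2\delta_G<d$. So every monomial of degree $d$ has degree at least $2\delta_G+1$ in the block of some $G$. By the fact above, with $a=\delta_G+1$, it lies in the ideal of the $\ell_i^{a_i}$. Thus $A_d=0$ for this choice, and hence for a general one. This contradicts the effectivity of $D$ and proves the claim.

The powers of two not exceeding $2N$ add up to less than $4N$. Taking the leftover indices into account, we get $\sum w_i2^{1-w_i}<5N$. Finally,
\[
w_i2^{1-w_i}\ge2^{-8N\delta_i/d}\ge\exp(-6N\delta_i/d)\ge(m_i/d)^{6N}.
\]
Together with \eqref{low}, this gives $\sum_i(m_i/d)^{6N}<5N+1\le6N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ratio}]
We have $n_0\le m_i\le d$, and so
\[
\frac{m_i+n_0-1}{d+n_0}\le\frac{2m_i}{d+m_i}\le\sqrt{m_i/d}.
\]
Theorem \ref{converse} in $\PP^k$ now implies \eqref{bound} for $n=n_0$. By the proof of Theorem \ref{main}, general powers $\ell_i^{a_i}$ in $n_0+1$ variables are $d$-regular, and $\JJ^>$ is admissible. Both properties persist for $n\ge n_0$, so Proposition \ref{cohomology} applies.
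\end{proof}

\end{document}
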